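\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\cM}{{\cal M}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE\bf Hamiltonian reduction of general HKT}\\[0.4cm]
{\LARGE\bf sigma models and Nijenhuis operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\begin{abstract}
\noindent
We give a complete local classification of the models obtained from an arbitrary HKT
sigma model by Hamiltonian reduction over the imaginary parts of its complex coordinates.
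Each such model is described by a holomorphic operator $\La$ with vanishing Nijenhuis
tensor, a real potential $\cK$ and a holomorphic two-form $C$ closed under $d$ and $d_\La$.
The operator $\La$ defines an off-shell $\cN=4$ multiplet, a matrix generalization of the
nonlinear chiral multiplet. The quasicomplex K\"ahler models of Fedoruk and Smilga are
exactly those where $\La$ is a constant multiple of the unit matrix. We find a necessary
and sufficient condition for a triple $(\La,\cK,C)$ to have an HKT parent, and show that
holomorphic terms in the action are indispensable only where an eigenvalue of $\La$ has
more than one Jordan block.
\end{abstract}
\end{titlepage}

\section{Introduction}

Sigma models of supersymmetric quantum mechanics are in close correspondence with the
complexes of differential geometry \cite{Witten}. Real $({\bf 1},{\bf 2},{\bf 1})$
superfields give the de Rham complex, and chiral $({\bf 2},{\bf 2},{\bf 0})$ superfields
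give the Dolbeault complex.\footnote{The three numbers count dynamical bosons, fermions
and auxiliary bosons.} When the target of a Dolbeault model is an HKT manifold
\cite{HP,GP}, the supersymmetry is enhanced to $\cN=4$.

Hamiltonian reduction relates these families. Let $v^m=x^m+iy^m$ be complex coordinates
and let the Hermitian metric $ds^2=h_{mn}\,dv^m d\bar v^n$ be independent of $y^m$.
Setting the momenta conjugate to $y^m$ to zero, one obtains the {\it quasicomplex} model
of Ivanov and Smilga \cite{quasi},
\begin{equation}\label{Lquasi}
L=-\frac12\int d\bar\theta d\theta\; h_{MN}(X)\,DX^M\bar DX^N ,\qquad
h_{MN}=g_{(MN)}+ib_{[MN]}\,,
\end{equation}
with real superfields $X^M$.\footnote{Our $h$ is twice the $h$ of \cite{FS1}. Capital
indices and $m,n,\dots$ take $2n$ values and refer to the reduced and the parent manifold,
respectively. The indices $a,b,\dots$ take $n$ values and label complex coordinates of the
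reduced manifold.}

Fedoruk and Smilga applied this reduction to HKT models \cite{FS1}, and gave a fuller proof
and an extension to bi-HKT models in \cite{FS2}. The outcome was a {\it quasicomplex
K\"ahler} model. It involves ordinary chiral $({\bf 2},{\bf 4},{\bf 2})$ superfields, a
K\"ahler potential and a new holomorphic $F$-term. The superfield derivation makes two
assumptions: the parent is built of linear $({\bf 4},{\bf 4},{\bf 0})$ multiplets, and the
isometries shift these multiplets by constants.

Both assumptions are restrictive. A general HKT manifold requires nonlinear multiplets
\cite{DI11}. Moreover, a single linear multiplet has other isometries, whose gauging
\cite{BKMO,DI07} produces the {\it nonlinear} chiral multiplet of \cite{IKL}. The models
of one such multiplet involve an arbitrary holomorphic function $\lambda(z)$ \cite{BN}.
On the mathematical side, Cort\'es and Hasegawa \cite{CH} constructed translation invariant
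hypercomplex structures on tangent bundles of special complex manifolds. In the notation
below, these have a real tensor $A$. To our knowledge, the reduction of a general HKT model
has not been described.

We solve this problem in every dimension, with neither assumption and with no genericity
condition. Near each point, the reduced model is a theory of $n$ complex $\cN=4$
superfields subject to the constraints
\begin{equation}\label{constr}
\bar D_\eta \cZ^a=\La^a{}_b(\cZ)\,D_\theta \cZ^b ,\qquad
\bar D_\theta \cZ^a=-\La^a{}_b(\cZ)\,D_\eta \cZ^b ,
\end{equation}
where $\La$ is holomorphic and has zero Nijenhuis tensor. Its action is determined by a real
function $\cK$ and a holomorphic two-form $C$. The model of \cite{FS1} corresponds to $\La=i$,
and the model of \cite{IKL,BN} to $n=1$. We also prove a converse, which says exactly
which of these theories are reductions of HKT models.

Some of our tools are known. Nijenhuis tensors govern the closure of extended supersymmetry
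in many models \cite{GPS,Hull}. The first two steps in the proof of
Theorem~\ref{thm:normal} adapt the splitting argument for real Nijenhuis operators
\cite{BKM1} to complex-valued ones. Lemma~\ref{lem:ddL} is the holomorphic version of a
known result \cite{BKM2,PS,BKM4}.

The paper is organized as follows. Sect.~2 is geometric. There we identify the structure
inherited by the reduced manifold and derive its normal form. In Sect.~3, we show that the
same structure is necessary and sufficient for a hidden off-shell supersymmetry of
\p{Lquasi}. In Sect.~4, we pass to $\cN=4$ superfields, settle the questions of $F$-terms and
HKT parents, and give examples. The results are summarized in Sect.~5. The proof of
Lemma~\ref{lem:ddL} is in Appendix~A.

\section{Reducible HKT manifolds and their normal form}

Let $\cM$ be a real manifold of dimension $2n$. All tensors on it are smooth and may be
complex-valued. A bar means conjugation of the components in real coordinates. We need the
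following facts about a field of endomorphisms $A$, $\ A\pa_N=A^M{}_N\pa_M$.

\begin{itemize}
\item Put $[u,w]_A=[Au,w]+[u,Aw]-A[u,w]$. The {\it Nijenhuis tensor} is
$N_A(u,w)=[Au,Aw]-A[u,w]_A$, or in components
\begin{equation}\label{Nij}
(N_A)^M_{KN}=A^P{}_K\pa_PA^M{}_N-A^M{}_P\pa_KA^P{}_N-(K\leftrightarrow N)\,.
\end{equation}
If it vanishes, $A$ is called a {\it Nijenhuis operator}. Then $A-t$ with constant $t$ is
also a Nijenhuis operator, and so is $A^{-1}$ when it exists.

\item For a form $\varphi$, let $A^*\varphi=\varphi(A\,\cdot,\dots,A\,\cdot)$. Let $\iota_A$
be the derivation that applies $A$ to one argument at a time, and put
$d_A=\iota_Ad-d\iota_A$ \cite{KSM}. This operator anticommutes with $d$, and
$d_{A-t}=d_A-t\,d$. On functions $d_Af=A^*df$, and on two-forms
\begin{equation}\label{dA2}
(d_A\varphi)(u,w,s)=\sum_{\rm cyclic}\Big\{(Au)\,\varphi(w,s)-\varphi([u,w]_A,s)\Big\}.
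\end{equation}

\item For a Nijenhuis operator,
\begin{equation}\label{inter}
d_A^2=0\,,\qquad d_AA^*=A^*d\,.
\end{equation}
By the Leibniz rule, it suffices to check this on $f$ and $df$, where it follows from
$d_A^2f=df\circ N_A$.
\end{itemize}

We will also use repeatedly that the difference of two commuting operators with disjoint
spectra is invertible.

\begin{defi}\label{def:N4}
An {\it $\cN=4$ structure} on $\cM$ is a pair $(h,A)$, where $h_{MN}$ is Hermitian and
positive, such that
\begin{equation}\label{N4}
A\bar A=-1\,,\quad N_A=0\,,\quad
\omega_{MN}\equiv h_{MP}A^P{}_N=-\omega_{NM}\,,\quad d\omega=0\,.
\end{equation}
\end{defi}

These conditions are tensorial, and they survive multiplication of $A$ by a constant phase.
We regard $h$ as a bilinear form, so that $h(u,w)=\omega(u,A^{-1}w)$.

\begin{prop}\label{prop:rho}
Let $A\bar A=-1$ and $N_A=0$. For two-forms put $\rho\varphi=A^*\bar\varphi$. Then
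\begin{itemize}
\item[(i)] $\rho^2=1$ and $\rho(dd_Af)=dd_A\bar f$;
\item[(ii)] $d(\rho\varphi)=0$ if and only if $d_A\varphi=0$;
\item[(iii)] $h(u,w)=\omega(u,A^{-1}w)$ is Hermitian if and only if $\rho\omega=\omega$.
\end{itemize}
In particular, $d_A\omega=0$ for an $\cN=4$ structure.
\end{prop}

\begin{proof}
(i) The product $A^*\bar A^*$ equals $(-1)^k$ on $k$-forms. This gives $\rho^2=1$ and, by
\p{inter}, $A^*d(\bar A^*d\bar f)=-d_Ad\bar f=dd_A\bar f$.

(ii) We have $d_A\varphi=d_AA^*\overline{\rho\varphi}=A^*\overline{d(\rho\varphi)}$.

(iii) We have $\overline{h(\bar w,\bar u)}=-\bar\omega(w,Au)=(\rho\omega)(u,A^{-1}w)$.
\end{proof}

We now turn to the parent manifold. Consider three integrable quaternionic complex structures
$I,J,K$ and a metric $G$ that is Hermitian for each of them. The manifold is HKT if and only
if the form $G(\cdot,J\cdot)$, restricted to vectors of type $(1,0)$ for $I$, is
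$\pa$-closed \cite{GP}.

\begin{defi}
An HKT manifold of dimension $4n$ is {\it reducible} if it has $I$-holomorphic coordinates
$v^m=x^m+iy^m$ in which $G$ and $J$ do not depend on $y^m$.
\end{defi}

This is the situation where all four supercharges commute with the momenta conjugate to
$y^m$. Since $J$ anticommutes with $I$, we can write
\begin{equation}\label{JA}
ds^2=h_{mn}(x)\,dv^md\bar v^n ,\qquad
J\frac{\pa}{\pa v^n}=A^m{}_n(x)\frac{\pa}{\pa\bar v^m}\,.
\end{equation}
Up to normalization, $A$ is the hypercomplex structure tensor ${\cal I}_n{}^{\bar m}$ of
\cite{FS1}. It is in general neither constant nor real. A constant phase of $A$ amounts to a
rotation of the pair $(J,K)$.

\begin{prop}\label{prop:parent}
Eq.~\p{JA} defines an HKT manifold if and only if $(h,A)$ is an $\cN=4$ structure on the
space $\cM$ of the $x^M$, and in addition
\begin{equation}\label{flat}
dd_Ax^M=0\,,\qquad\mbox{that is,}\qquad \pa_KA^M{}_N=\pa_NA^M{}_K\,.
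\end{equation}
\end{prop}

\begin{proof}
The relation $J^2=-1$ is $A\bar A=-1$. Since $J$ exchanges the two types of vectors and
$N_J(Ju,w)=-JN_J(u,w)$, it is enough to evaluate $N_J$ on $(1,0)$ vectors. With
$\pa_k=\pa/\pa x^k$,
\begin{align*}
2N_J\Big(\frac\pa{\pa v^k},\frac\pa{\pa v^n}\Big)={}&
\big(A^p{}_k\pa_pA^m{}_n-A^p{}_n\pa_pA^m{}_k\big)\frac\pa{\pa\bar v^m}\\
&-\big(\pa_kA^m{}_n-\pa_nA^m{}_k\big)J\frac\pa{\pa\bar v^m}\,.
\end{align*}
The two terms have different types and must vanish separately. By \p{Nij}, this is equivalent
to \p{flat} together with $N_A=0$. The structure $K=IJ$ corresponds to $-iA$ and gives the
same conditions.

Finally, $\omega_{kn}=2G(\pa/\pa v^k,J\pa/\pa v^n)$. Hence $J$ is orthogonal exactly when
$\omega$ is antisymmetric. On $y$-independent $(p,0)$-forms, the operator $\pa$ acts as
$\frac12d$. The HKT condition is therefore $d\omega=0$.
\end{proof}

{\bf Remark.} An $\cN=4$ structure arises also on the quotient by a {\it nonabelian}
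$2n$-dimensional group of triholomorphic isometries, provided its generators $\xi_m$ and the
fields $I\xi_m$ are linearly independent. Indeed, a vector field $u$ on the quotient then has
unique invariant lifts $u'$ and $u''$ of types $(1,0)$ and $(0,1)$. Both lifts preserve
brackets, because $I$ is integrable. Define $Ju'=(Au)''$ and $h(u,w)=G(u',w'')$. Then
$JN_J(u',w')$ projects to $-A^{-1}N_A(u,w)$, and the HKT condition becomes $d\omega=0$.
The following theorem thus covers these quotients too.

\begin{thm}\label{thm:normal}
Let $(h,A)$ be an $\cN=4$ structure and $p$ any point of $\cM$. After multiplying $A$ by a
constant phase, one can find near $p$ complex coordinates $z^a$ and
\begin{itemize}
\item a holomorphic Nijenhuis operator $\La^a{}_b(z)$ with eigenvalues in the upper half-plane,
\item a real function $\cK(z,\bar z)$,
\item a holomorphic two-form $C$ with $dC=d_\La C=0$,
\end{itemize}
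such that
\begin{gather}
A\pa_b=\La^a{}_b\,\pa_a\,,\qquad A\bar\pa_b=-(\bar\La^{-1})^a{}_b\,\bar\pa_a\,,\label{Anorm}\\
\omega=dd_A\cK+C+A^*\bar C\,.\label{omnorm}
\end{gather}
Conversely, any such triple defines an $\cN=4$ structure wherever $h$ is positive.
For a given $A$, the pair $(\cK,C)$ is unique up to
\begin{equation}\label{gauge}
\cK\to\cK+f+\bar f\,,\qquad C\to C-dd_\La f\,,\qquad f\ \mbox{holomorphic.}
\end{equation}
\end{thm}

\begin{proof}
{\it Step 1: the complex structure.} The operator $A$ is invertible, so we can choose the phase
such that it has no real eigenvalues near $p$. Split the complexified tangent bundle as
$T_+\oplus T_-$, where $T_\pm$ are the sums of generalized eigenspaces with
$\pm\,{\rm Im}\,\lambda>0$. These are smooth subbundles. Since $\bar A=-A^{-1}$, conjugation
maps the generalized eigenspace of $\lambda$ to that of $-1/\bar\lambda$, which lies in the
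opposite half-plane. Thus $T_-=\overline{T_+}$. Denote the restrictions of $A$ to $T_+$ and
$T_-$ by $\La$ and $\La'$. Then $\La'=-\bar\La^{-1}$, and the two spectra are disjoint.

For sections $u,w$ of $T_+$, the $T_-$ component $\tau(u,w)$ of $[u,w]$ is a tensor. The
$T_-$ component of $N_A(u,w)=0$ reads
\[
(\La_1-\La')(\La_2-\La')\,\tau=0\,,
\]
where $\La_{1,2}$ act on the two arguments of $\tau$ and $\La'$ on its value. Both factors
are invertible, so $\tau=0$. By the Newlander--Nirenberg theorem, there are complex
coordinates $z^a$ such that the $\pa_a$ span $T_+$.

{\it Step 2: holomorphy.} The $T_+$ component of $N_A(\pa_a,\bar\pa_b)=0$ is
\begin{equation}\label{mixed}
\La^e{}_c\,\bar\pa_b\La^c{}_a-\La'^d{}_b\,\bar\pa_d\La^e{}_a=0\,.
\end{equation}
Here $\La$ and $\La'$ act on different indices of $\bar\pa\La$, and hence $\bar\pa\La=0$.
The equation $N_A(\pa_a,\pa_b)=0$ now says that $N_\La=0$. This proves \p{Anorm}.

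{\it Step 3: the potential.} For any function $F$,
\begin{equation}\label{11}
(dd_AF)_{a\bar b}=\La'^c{}_b\,F_{a\bar c}-\La^c{}_a\,F_{c\bar b}\,,\qquad
F_{a\bar b}\equiv\pa_a\bar\pa_bF\,.
\end{equation}
The algebraic operator on the right is invertible. So there is a unique $(1,1)$-form $\kappa$
with $\omega_{a\bar b}=\La'^c{}_b\kappa_{a\bar c}-\La^c{}_a\kappa_{c\bar b}$. We claim that
$\kappa$ is closed.

Introduce the $(1,0)$-forms $\beta_c=\omega_{a\bar c}dz^a$ and $\kappa_c=\kappa_{a\bar c}dz^a$.
Let $T$ act on their label, $(T\beta)_c=\La'^d{}_c\beta_d$, so that
$\beta=-(\La^*-T)\kappa$. Let $\pa_\La$ denote $d_\La$ taken in $z$ at fixed $\bar z$.
Step~2 gives $[\pa_a,\bar\pa_c]_A=0$. By \p{dA2}, the $(2,1)$ parts of $d\omega=0$ and
$d_A\omega=0$ are then
\[
\pa\beta_c+\bar\pa_c\,\omega^{2,0}=0\,,\qquad
\pa_\La\beta_c+\La'^d{}_c\,\bar\pa_d\,\omega^{2,0}=0\,.
\]
Eliminating $\omega^{2,0}$, we obtain
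\begin{equation}\label{key}
(\pa_\La-T\pa)(\La^*-T)\,\kappa=0\,.
\end{equation}
Now apply \p{inter} to the Nijenhuis operator $\La-t$. For any $(1,0)$-form $\alpha$,
\[
(\pa_\La-t\pa)(\La^*-t)\,\alpha=(\La_1-t)(\La_2-t)\,\pa\alpha\,.
\]
This is a polynomial identity in $t$. The entries of $T$ are antiholomorphic, so $T$ commutes
with $\pa$, $\pa_\La$ and $\La^*$, and we may put $t=T$. Eq.~\p{key} becomes
$(\La_1-T)(\La_2-T)\,\pa\kappa=0$, whence $\pa\kappa=0$. Exchanging the roles of $T_+$ and
$T_-$ gives $\bar\pa\kappa=0$.

It follows that locally $\kappa_{a\bar b}=\cK_{a\bar b}$ for some complex function $\cK$.
By \p{11}, the form $\omega-dd_A\cK$ has no $(1,1)$ part. The involution $\rho$ maps
$(p,q)$-forms to $(q,p)$-forms. By Proposition~\ref{prop:rho}, $\omega-dd_A\bar\cK$ has no
$(1,1)$ part either. We can therefore replace $\cK$ by its real part.

{\it Step 4: the remainder.} The form $\omega-dd_A\cK$ is now closed and $\rho$-invariant. It
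equals $C+\rho C$, where $C$ has type $(2,0)$. Separating types, we find $dC=0$ and
$d(\rho C)=0$. The first equation makes $C$ holomorphic and closed. The second is
$d_\La C=0$ by Proposition~\ref{prop:rho}(ii).

{\it Step 5: the converse and uniqueness.} The operator \p{Anorm} satisfies $A\bar A=-1$.
Its pure Nijenhuis components vanish because $\La$ and $\La^{-1}$ are Nijenhuis operators.
The mixed ones vanish by holomorphy, see \p{mixed}. By Proposition~\ref{prop:rho}, the form
\p{omnorm} is closed and $h$ is Hermitian. Finally, $\omega$ determines $\cK_{a\bar b}$
through \p{11}. This fixes $\cK$ up to $f+\bar f$, and \p{gauge} follows.
\end{proof}

Substituting \p{omnorm} into $h(u,w)=\omega(u,A^{-1}w)$, we obtain the metric explicitly:
\begin{equation}\label{hcomp}
\begin{aligned}
h_{a\bar b}&=\cK_{a\bar b}+\La^c{}_a\bar\La^d{}_b\,\cK_{c\bar d}\,,\\
h_{\bar ba}&=\cK_{a\bar b}+(\La^{-1})^c{}_a(\bar\La^{-1})^d{}_b\,\cK_{c\bar d}\,,\\
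h_{ab}&=\big[\pa_a(\La^d{}_c\,\pa_d\cK)-\pa_c(\La^d{}_a\,\pa_d\cK)+C_{ac}\big](\La^{-1})^c{}_b\,,
\qquad h_{\bar a\bar b}=\overline{h_{ba}}\,.
\end{aligned}
\end{equation}
Positivity does not restrict $\La$. For $\cK=\sum|z^a-z^a(p)|^2$ and $C=0$, the component
$h_{ab}$ vanishes at $p$ and the other two blocks are positive.

\medskip
{\bf Corollary.} If an $\cN=4$ structure is defined on a compact connected $\cM$, then the
eigenvalues of $A$ are constant and $\cM$ is a complex manifold.

\begin{proof}
By \p{Anorm}, the real and imaginary parts of ${\rm tr}\,A^k$ are pluriharmonic in each chart.
By the strong maximum principle, they are constant. One choice of phase in Step~1 then works on
all of $\cM$.
\end{proof}

\section{Supersymmetry of the reduced models}

In the coordinates \p{flat}, the reduced supercharges of \cite{FS1} are
\begin{equation}
S=\psi^M{\cal P}_M\,,\quad R=\psi^NA^M{}_N{\cal P}_M\,,\quad
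{\cal P}_M=\Pi_M-\frac i2\,\pa_Mh_{KL}\,\psi^K\bar\psi^L ,
\end{equation}
and their conjugates. To work in arbitrary coordinates, it is easier to follow the
transformations that they generate. We use
\[
D=\pa_\theta-i\bar\theta\pa_t\,,\qquad \bar D=-\pa_{\bar\theta}+i\theta\pa_t\,,\qquad
\{D,\bar D\}=2i\pa_t\,.
\]
The hidden supersymmetry of the parent acts on its chiral superfields as $\delta V^m=0$,
$\delta\bar V^m=A^m{}_nDV^n$ \cite{Hull}. The reduction replaces ${\rm Re}\,V^m$ by $X^M$ and
$\dot y^m$ by its auxiliary field \cite{FS1}. Hence the reduced model \p{Lquasi} is invariant
under the two conjugate odd derivations
\begin{equation}\label{delta}
\delta X^M=A^M{}_N(X)\,DX^N ,\qquad \bar\delta X^M=\bar A^M{}_N(X)\,\bar DX^N ,
\end{equation}
which anticommute with $D$ and $\bar D$. We now consider \p{delta} for an arbitrary $A$,
without assuming that a parent exists.

\begin{thm}\label{thm:susy}
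Let $h$ be Hermitian and positive. The transformations \p{delta} obey off shell the algebra
$\delta^2=\bar\delta^2=0$, $\{\delta,\bar\delta\}=2i\pa_t$, and leave the action of \p{Lquasi}
invariant, if and only if $(h,A)$ is an $\cN=4$ structure.
\end{thm}

\begin{proof}
{\it Closure.} From \p{delta} and \p{Nij},
\begin{align*}
\delta^2X^M={}&\tfrac12(N_A)^M_{KN}\,DX^KDX^N ,\\
\{\delta,\bar\delta\}X^M={}&-(\bar AA)^M{}_N\bar DDX^N-(A\bar A)^M{}_ND\bar DX^N
+U^M_{KN}DX^K\bar DX^N ,
\end{align*}
where
\[
U^M_{KN}=A^P{}_K\pa_P\bar A^M{}_N-\bar A^P{}_N\pa_PA^M{}_K
+\bar A^M{}_P\pa_NA^P{}_K-A^M{}_P\pa_K\bar A^P{}_N\,.
\]
Thus $N_A=0$ and $A\bar A=-1$ are necessary. They are also sufficient, since for $A\bar A=-1$
one has $U(u,w)=A^{-1}N_A(u,A^{-1}w)$.

{\it Invariance.} Assume closure. The action is real, so it is enough to consider $\delta$.
We write $\simeq$ for equality up to total $D$, $\bar D$ and time derivatives. The variation
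of $h_{MN}DX^M\bar DX^N$ contains the term $\omega_{MN}DX^M\bar DDX^N$. Its antisymmetric
part can be integrated by parts,
\[
\omega_{[MN]}DX^M\bar DDX^N\simeq\tfrac12\,\pa_N\omega_{[KM]}\,DX^KDX^M\bar DX^N .
\]
Collecting all the terms, we find
\begin{gather}
\delta\big(h_{MN}DX^M\bar DX^N\big)\simeq
\omega_{(MN)}DX^M\bar DDX^N+\tfrac12E_{KMN}DX^KDX^M\bar DX^N ,\label{var}\\
E_{KMN}=\pa_N\omega_{[KM]}+\Big\{A^P{}_K\pa_Ph_{MN}-h_{PN}\pa_KA^P{}_M-h_{KP}\pa_NA^P{}_M
-(K\leftrightarrow M)\Big\}.\nonumber
\end{gather}

The integral of \p{var} vanishes identically only if both coefficients do. To see this, expand
$X=x_0+\phi$ about a constant. The quadratic term has an Euler--Lagrange derivative proportional
to $\omega_{(MN)}(x_0)D\dot\phi^N$, which forces $\omega_{(MN)}=0$. The Euler--Lagrange
derivative of the cubic term then consists of $E_{KMN}(x_0)D\phi^MD\bar D\phi^N$ and of terms
with $\bar DD\phi$. Since $D\bar D\phi$ and $\bar DD\phi$ are independent, $E=0$.

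Now let $\omega$ be antisymmetric. Evaluate \p{dA2} on $u=\pa_K$, $w=\pa_M$, $s=A^{-1}\pa_N$.
Using $\omega(\cdot,s)=h(\cdot,\pa_N)$ and $A[w,s]_A=[Aw,\pa_N]$, and the same with $u$ in place
of $w$, we get
\[
E_{KMN}=(d_A\omega)(\pa_K,\pa_M,A^{-1}\pa_N)\,.
\]
By Proposition~\ref{prop:rho}, $\rho\omega=\omega$, and $d_A\omega=0$ is equivalent to $d\omega=0$.
\end{proof}

\section{Hamiltonian reduction and superfields}

\subsection{The multiplet and its action}

Introduce a second odd coordinate $\eta$, with derivatives $D_\eta,\bar D_\eta$ of the same form
as $D_\theta\equiv D$, $\bar D_\theta\equiv\bar D$. For an $\cN=4$ structure, put
$\cX^M=e^{\Gamma}X^M$ with $\Gamma=\eta\bar\delta-\bar\eta\delta$. The algebra of
Theorem~\ref{thm:susy} gives $\bar D_\eta e^\Gamma=e^\Gamma\delta$ and
$D_\eta e^\Gamma=e^\Gamma\bar\delta$. Hence
\begin{equation}\label{constrX}
\bar D_\eta\cX=A(\cX)\,D_\theta\cX\,,\qquad \bar D_\theta\cX=-A(\cX)\,D_\eta\cX\,.
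\end{equation}
In the coordinates of Theorem~\ref{thm:normal}, these are the constraints \p{constr} and their
conjugates. They leave $X^M$ arbitrary, so the multiplet is off shell and has the content
$({\bf 2n},{\bf 4n},{\bf 2n})$.

To rewrite the action, note that $h_{MN}DX^M\bar DX^N=-\omega_{MN}DX^M\bar\delta X^N$. On the
other hand, $\delta\cK=(d_A\cK)_MDX^M$, and one integration by parts gives
\[
\delta\bar\delta\cK\simeq-\bar\delta\delta\cK\simeq-(dd_A\cK)_{MN}\,DX^M\bar\delta X^N .
\]
Inserting \p{omnorm}, we conclude that {\it near each point, the reduction of any reducible HKT
model is a theory of the multiplet \p{constr} with the Lagrangian}
\begin{equation}\label{action}
L=-\frac12\int d\bar\theta d\theta\,\Big[\bar D_\eta D_\eta\,\cK(\cZ,\bar\cZ)
-C_{ab}D_\theta\cZ^aD_\eta\cZ^b
+\bar C_{ab}\bar D_\theta\bar\cZ^a\bar D_\eta\bar\cZ^b\Big]_{\eta=\bar\eta=0}.
\end{equation}
The first term is an integral over the full $\cN=4$ superspace.

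For $\La=i$, Eq.~\p{hcomp} gives the K\"ahler metric $g_{a\bar b}=2\cK_{a\bar b}$ and
$b=-C-\bar C$, where $C$ is any closed holomorphic two-form. These are the couplings of the
quasicomplex K\"ahler model of \cite{FS1}, and the $C$-terms in \p{action} are its $F$-terms.
The next proposition shows that the other models are not this one in disguise.

\begin{prop}
The multiplet \p{constr} can be parametrized by $n$ ordinary chiral superfields $W^a(\cX)$ of
one and the same chirality if and only if $\La$ is a constant multiple of the unit matrix.
\end{prop}

\begin{proof}
A chirality is a plane of constant combinations of the four spinor derivatives on which the
anticommutator vanishes. Such planes form two families,
\[
\langle\bar D_\eta-\lambda D_\theta,\ \bar D_\theta+\lambda D_\eta\rangle\,,\qquad
\langle D_\theta-\mu D_\eta,\ \bar D_\eta+\mu\bar D_\theta\rangle\,,\qquad
\lambda,\mu\in\mathbb{CP}^1 .
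\]
The components $DX^M$ and $\bar DX^M$ are independent. By \p{constrX}, the second family and
the plane $\lambda=\infty$ annihilate only constant functions $W$. The remaining planes
annihilate $W$ exactly when $A^*dW=\lambda\,dW$. There are $n$ independent solutions with the
same constant $\lambda$ if and only if $\La=\lambda$ or $\La'=\lambda$.
\end{proof}

\subsection{HKT parents and $F$-terms}

Call a matrix {\it cyclic} if each of its eigenvalues has just one Jordan block. This is an
open and dense condition on matrices. We need the following lemma.

\begin{lem}\label{lem:ddL}
Let $\La$ be a holomorphic Nijenhuis operator that is cyclic at $p$. Let $C$ be a holomorphic
two-form with $dC=d_\La C=0$. Then the equation $dd_\La f=C$ has a holomorphic solution near
$p$ with any prescribed value of $df(p)$.
\end{lem}

For real analytic operators, solvability is Proposition~3.1 of \cite{BKM2}. See also
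Theorem~3.1 of \cite{PS}, where it is credited to Turiel as well, and \cite{BKM4} for $C=0$.
Appendix~A contains a proof of the version stated here.

\begin{thm}\label{thm:parent}
Consider an $\cN=4$ structure with the data $(\La,\cK,C)$ near $p$.
\begin{itemize}
\item[(a)] It is the reduction of a reducible HKT manifold if and only if there are holomorphic
coordinates with $dd_\La z^a=0$. All its parents are given by \p{JA} with
$x^M=f^M+\bar f^M$, where the $f^M$ are holomorphic solutions of $dd_\La f=0$ whose real parts
form a coordinate system.
\item[(b)] If $\La(p)$ is cyclic, then a parent exists and $C$ can be removed by \p{gauge}.
The action is then a single integral of $\cK$ over the full superspace.
\item[(c)] If a parent exists and $\La(p)$ is not cyclic, then there are reducible HKT models
with this $\La$ for which $C$ cannot be removed in any neighbourhood of $p$.
\end{itemize}
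\end{thm}

\begin{proof}
(a) By Proposition~\ref{prop:parent}, parents correspond to real coordinate systems with
$dd_Ax^M=0$. By \p{11}, the $(1,1)$ part of this equation says that $x^M=f^M+\bar f^M$ with
holomorphic $f^M$. The $(2,0)$ part is then $dd_\La f^M=0$, and the $(0,2)$ part is its image
under $\rho$. If the $x^M$ are coordinates, then $n$ of the $f^M$ are holomorphic coordinates.
Conversely, given coordinates with $dd_\La z^a=0$, we take $x^M=({\rm Re}\,z^a,{\rm Im}\,z^a)$.

(b) Apply Lemma~\ref{lem:ddL} to the given $C$, and then to $C=0$ with $n$ independent values
of $df(p)$.

(c) In the coordinates of (a), $(dd_\La f)(u,w)=H(u,\La w)-H(\La u,w)$, where $H$ is the Hessian
of $f$. Take two independent eigenvectors $u,w$ of $\La(p)$ with the same eigenvalue. Then
$(dd_\La f)(u,w)=0$ at $p$ for all $f$, so the number $C(u,w)$ is invariant under \p{gauge}.
Every constant two-form is closed under both $d$ and $d_\La$, because
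$d_\La dz^a=-dd_\La z^a=0$. Adding a small constant form to $C$, we can make $C(u,w)\ne0$ and
keep $h$ positive. By (a), the new model still has a parent.
\end{proof}

Together with \p{JA} and \p{hcomp}, part (a) lists all reducible HKT metrics locally.

Parts (b) and (c) explain the origin of the $F$-term of \cite{FS1}. Take $n=2$ and a constant
$\La={\rm diag}(\lambda_1,\lambda_2)$. Then
$dd_\La f=(\lambda_2-\lambda_1)\,\pa_1\pa_2f\,dz^1\wedge dz^2$. Any $C$ can be traded for a
contribution to $\cK$, but this contribution has a pole at $\lambda_1=\lambda_2$. The $F$-term is
what remains of an ordinary superspace integral when two chiralities merge.

\subsection{Two-dimensional models}

In isothermal coordinates for $g$, any positive $h$ in two dimensions has the form
\begin{equation}\label{h2}
h_{MN}=e^{\sigma(x)}\big[\delta_{MN}+i\beta(x)\,\epsilon_{MN}\big]\,,\qquad |\beta|<1\,.
\end{equation}
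The models with $\sigma=0$ were studied in \cite{quasi}. The reduction of one linear multiplet
in \cite{FS1} gives only $\beta=0$. The complete answer is as follows.

\begin{prop}
The model \p{h2} is locally the reduction of a four-dimensional HKT model if and only if
${\rm artanh}\,\beta$ is a harmonic function.
\end{prop}

\begin{proof}
For $n=1$ we have $C=0$ and $\La=\lambda(z)$. Eq.~\p{hcomp} gives $h_{zz}=0$, so that $z$ is an
isothermal coordinate. Up to orientation, we may take $z=x^1+ix^2$. Then
\[
h_{z\bar z}=(1+|\lambda|^2)\,\cK_{z\bar z}\,,\qquad
\frac{1-\beta}{1+\beta}=\frac{h_{z\bar z}}{h_{\bar zz}}=|\lambda|^2 .
\]
Hence ${\rm artanh}\,\beta=-\ln|\lambda|$ is harmonic. Conversely, if it is harmonic, the second
relation defines a holomorphic $\lambda$ up to a phase, and the first is a Poisson equation for
$\cK$. A parent exists by Theorem~\ref{thm:parent}(b).
\end{proof}

As a check, take the HKT metric $(|dw_1|^2+|dw_2|^2)/(|w_1|^2+|w_2|^2)$ on $\mathbb{R}\times S^3$,
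and put $w_{1,2}=\exp\frac12(\pm v^1-iv^2)$. One finds
\[
h_{MN}=\tfrac14\big(\delta_{MN}+i\tanh x^1\,\epsilon_{MN}\big)\,,\qquad
\omega_{MN}\propto\frac{e^{-ix^2}}{\cosh x^1}\,\epsilon_{MN}\,.
\]
This gives $\lambda\propto e^{-z}$, which is indeed holomorphic. The reduced multiplet is the
nonlinear chiral one, in agreement with \cite{DI07}.

\subsection{$2n$-dimensional models}

For $n\ge2$, there are several possibilities.

{\it (i) Distinct eigenvalues.} In suitable coordinates, $\La={\rm diag}(\lambda_a(z^a))$
\cite{Nij}. The constraints \p{constr} decouple into $n$ multiplets. Those with constant
$\lambda_a$ are ordinary chiral multiplets, each with its own chirality. The others are
nonlinear chiral multiplets where $d\lambda_a\ne0$. By Theorem~\ref{thm:parent}(b), every such
model has an HKT parent and needs no $F$-terms.

{\it (ii) Multiplets associated with algebras.} Let $z$ take values in an $n$-dimensional
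commutative associative complex algebra with unit, and let $\La$ be multiplication by $z$.
Commutativity gives $dd_\La z^a=0$, and associativity then gives $N_\La=0$. The constraints
\[
\bar D_\eta\cZ=\cZ\cdot D_\theta\cZ\,,\qquad \bar D_\theta\cZ=-\cZ\cdot D_\eta\cZ
\]
therefore define an off-shell multiplet, and all its models \p{action} have HKT parents. For the
algebra $\mathbb{C}[t]/(t^n)$ near $z=i+t$, the operator $\La$ is a single Jordan block. This
multiplet is not a product of smaller ones, since a product structure would split $\La$ into
blocks.

{\it (iii) Models without a parent.} The operator $\La=(i+z^1)\cdot{\bf 1}$ has zero Nijenhuis
tensor, as does any multiple of the unit matrix. It gives $\cN=4$ models by
Theorems~\ref{thm:normal} and \ref{thm:susy}. But $dd_\La f=dz^1\wedge df$ vanishes only for
$f=f(z^1)$. For $n\ge2$, these $\cN=4$ structures do not come from a reducible HKT manifold on
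any open set.

\section{Conclusions}

Our results are the following.
\begin{enumerate}
\item The reduction of an arbitrary reducible HKT model is locally the theory \p{constr},
\p{action}, determined by a holomorphic Nijenhuis operator $\La$, a potential $\cK$ and a
two-form $C$. It is a quasicomplex K\"ahler model exactly when $\La$ is a constant multiple of
the unit matrix.

\item The same data describe all the quasicomplex models with a hidden off-shell supersymmetry
\p{delta}. Such a model has an HKT parent exactly when the equation $dd_\La f=0$ has $n$
independent solutions. This yields all reducible HKT metrics locally.

\item For a given $\La$ admitting a parent, the $F$-terms can always be absorbed into $\cK$ near
$p$ exactly when $\La(p)$ is cyclic.
\end{enumerate}

Our analysis is classical, and it concerns the reduction over one half of the coordinates. We
have not treated bi-HKT or OKT parents. It is also an open question whether every $\cN=4$
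structure without an abelian parent is a nonabelian quotient of the kind described in Sect.~2.

\appendix
\renewcommand\theequation{A.\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix A: Proof of Lemma~\ref{lem:ddL}}

We use the Cartan--K\"ahler theorem in the following form \cite{Gold,BCG}. Consider an analytic
linear system of second order, possibly inhomogeneous. Suppose that
\begin{itemize}
\item the kernels $g_2$ and $g_3$ of its symbol and of its prolonged symbol have constant
dimension, and $g_2$ is involutive;
\item every 2-jet that solves the system at a point extends to a 3-jet that solves the once
differentiated system.
\end{itemize}
Then each such 2-jet is the jet of a local analytic solution. The holomorphic case follows by
restriction to $\mathbb{R}^n\subset\mathbb{C}^n$ and analytic continuation.

Let $V$ be the holomorphic tangent space at a point $q$ near $p$. The operator $\La=\La(q)$ is
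cyclic, so there is a vector $e$ such that $e,\La e,\dots,\La^{n-1}e$ span $V$. The symbol of
$dd_\La$ is
\[
\sigma:S^2V^*\to{\textstyle\bigwedge^2}V^* ,\qquad
(\sigma H)(u,w)=H(u,\La w)-H(\La u,w)\,.
\]

{\it The symbol.} Let $H$ be any bilinear form with $H(\La u,w)=H(u,\La w)$. For polynomials
$P,Q$,
\begin{equation}\label{cyc}
H\big(P(\La)e,Q(\La)e\big)=\ell\big(P(\La)Q(\La)e\big)\,,\qquad \ell=H(e,\cdot)\,.
\end{equation}
Thus $H$ is automatically symmetric and is determined by $\ell$. Conversely, each $\ell\in V^*$
defines such a form. So $\dim g_2=n$, and by counting dimensions $\sigma$ is surjective. In
particular, any value of $df(p)$ extends to a 2-jet solving the equation.

The same formula with three polynomials gives $\dim g_3=n$. No nonzero element of $g_2$ is
annihilated by contraction with $e$. Cartan's test for a basis starting with $e$ therefore
requires $\dim g_3=\dim g_2$, and it is satisfied.

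{\it Extension of jets.} Let $f$ be a polynomial such that $E=dd_\La f-C$ vanishes at $q$. By
\p{inter} and the assumptions on $C$, we have $dE=d_\La E=0$ identically. Hence the tensor
$\varepsilon_{c,ab}=\pa_cE_{ab}(q)$ lies in the kernel of
\[
\nu:\ V^*\otimes{\textstyle\bigwedge^2}V^*\to
{\textstyle\bigwedge^3}V^*\oplus{\textstyle\bigwedge^3}V^* ,\qquad
\varepsilon\mapsto\big(\varepsilon_{[c,ab]}\,,\ \La^d{}_{[c}\,\varepsilon_{|d|,ab]}\big)\,.
\]
Adding to $f$ a homogeneous cubic centred at $q$ shifts $\varepsilon$ by an arbitrary element of
the image of the prolonged symbol. This image is contained in $\ker\nu$ and has the dimension
\[
\dim S^3V^*-\dim g_3=\tfrac16\,n(n-1)(n+4)\,.
\]

The map $\nu$ is surjective. Indeed, its transpose sends a pair of trivectors $(r,s)$ to
$r+\La_1s$, where $\La_1$ acts on the first index. If this vanishes, then $\La_1s$ is totally
antisymmetric, and hence $\La_1s=\La_2s$. The argument \p{cyc}, applied to the cyclic operator
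$\La^T$, shows that $s$ is symmetric in its first two indices. So $s=0$ and $r=0$. It follows that
\[
\dim\ker\nu=n\binom n2-2\binom n3=\tfrac16\,n(n-1)(n+4)\,.
\]
Thus $\ker\nu$ coincides with the image of the prolonged symbol, and the cubic can be chosen to
cancel $\varepsilon$. All the hypotheses of the Cartan--K\"ahler theorem hold. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Witten} E.~Witten, {\it Supersymmetry and Morse theory}, J. Diff. Geom. {\bf 17} (1982) 661.

\bibitem{HP} P.S.~Howe and G.~Papadopoulos, {\it Twistor spaces for HKT manifolds},
Phys. Lett. {\bf B379} (1996) 80.

\bibitem{GP} G.~Grantcharov and Y.S.~Poon, {\it Geometry of hyper-K\"ahler connections with
torsion}, Commun. Math. Phys. {\bf 213} (2000) 19.

\bibitem{quasi} E.A.~Ivanov and A.V.~Smilga, {\it Quasicomplex $\cN=2$, $d=1$ supersymmetric sigma
models}, SIGMA {\bf 9} (2013) 069, arXiv:1302.2902.

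\bibitem{FS1} S.~Fedoruk and A.~Smilga, {\it Comments on HKT supersymmetric sigma models and their
Hamiltonian reduction}, arXiv:1408.1538.

\bibitem{FS2} S.~Fedoruk and A.~Smilga, {\it Bi-HKT and bi-K\"ahler supersymmetric sigma models},
arXiv:1512.07923.

\bibitem{DI11} F.~Delduc and E.~Ivanov, {\it $\cN=4$ mechanics of general $(4,4,0)$ multiplets},
arXiv:1107.1429.

\bibitem{BKMO} S.~Bellucci, S.~Krivonos, A.~Marrani and E.~Orazi, {\it ``Root'' action for $\cN=4$
supersymmetric mechanics theories}, hep-th/0511249.

\bibitem{DI07} F.~Delduc and E.~Ivanov, {\it The common origin of linear and nonlinear chiral
multiplets in $\cN=4$ mechanics}, arXiv:0706.0706.

\bibitem{IKL} E.~Ivanov, S.~Krivonos and O.~Lechtenfeld, {\it $\cN=4$, $d=1$ supermultiplets from
nonlinear realizations of $D(2,1;\alpha)$}, Class. Quant. Grav. {\bf 21} (2004) 1031,
hep-th/0310299.

\bibitem{BN} S.~Bellucci and A.~Nersessian, {\it A surprise in mechanics with nonlinear chiral
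supermultiplet}, hep-th/0512165.

\bibitem{CH} V.~Cort\'es and K.~Hasegawa, {\it The H/Q-correspondence and a generalization of the
supergravity c-map}, arXiv:2207.09013.

\bibitem{GPS} G.W.~Gibbons, G.~Papadopoulos and K.S.~Stelle, {\it HKT and OKT geometries on soliton
black hole moduli spaces}, hep-th/9706207.

\bibitem{Hull} C.M.~Hull, {\it The geometry of supersymmetric quantum mechanics}, hep-th/9910028.

\bibitem{BKM1} A.V.~Bolsinov, A.Yu.~Konyaev and V.S.~Matveev, {\it Nijenhuis geometry},
Adv. Math. {\bf 394} (2022) 108001.

\bibitem{BKM2} A.V.~Bolsinov, A.Yu.~Konyaev and V.S.~Matveev, {\it Applications of Nijenhuis
geometry: nondegenerate singular points of Poisson--Nijenhuis structures}, arXiv:2001.04851.

\bibitem{PS} A.~Panasyuk and A.~Szereszewski, {\it Webs, Nijenhuis operators, and heavenly PDEs},
arXiv:2211.03197.

\bibitem{BKM4} A.V.~Bolsinov, A.Yu.~Konyaev and V.S.~Matveev, {\it Nijenhuis geometry IV:
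conservation laws, symmetries and integration of certain non-diagonalisable systems of
hydrodynamic type in quadratures}, arXiv:2304.10626.

\bibitem{KSM} Y.~Kosmann-Schwarzbach and F.~Magri, {\it Poisson--Nijenhuis structures},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 53} (1990) 35.

\bibitem{Nij} A.~Nijenhuis, {\it $X_{n-1}$-forming sets of eigenvectors},
Indag. Math. {\bf 13} (1951) 200.

\bibitem{Gold} H.~Goldschmidt, {\it Integrability criteria for systems of nonlinear partial
differential equations}, J. Diff. Geom. {\bf 1} (1967) 269.

\bibitem{BCG} R.L.~Bryant, S.S.~Chern, R.B.~Gardner, H.L.~Goldschmidt and P.A.~Griffiths,
{\it Exterior Differential Systems}, Springer, 1991, Chapter IX.

\end{thebibliography}

\end{document}
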